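\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\bbG}{\mathbb G}
\newcommand{\De}{\Delta}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Hr}{\mathrm H}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Coz}{Coz}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}

\title{Residues and duality on arbitrary noetherian formal schemes}
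\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a universally catenary noetherian formal scheme with a codimension function, Sastry showed that the twisted inverse image $f^!F$ of a Cousin complex is approximated by a Cousin complex $f^\sharp F$ on which the trace is a sum of local residues. We prove this for every noetherian formal scheme and every Cousin filtration. We then pass beyond Cousin complexes: for any pseudo-proper map and any complex of injectives, bounded or not, the sum of local residues is a map of complexes for an essentially unique differential, and it computes Grothendieck duality. The existence statement extends to all complexes of sums of skyscraper sheaves exactly when the base has dimension at most one.

Finally, we give a necessary and sufficient condition for $f^!$ to be the right derived functor of $f^\sharp$ for all $f$. It holds on every quasi-excellent formal scheme, and fails on a two-dimensional affine scheme whose local rings are excellent.
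\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{\bf Introduction}

This paper asks how much of Grothendieck duality can be written down in terms of local residues. One part of the answer can be stated without Cousin complexes. Let $f\colon X\to Y$ be a proper map of noetherian schemes and $I$ a bounded below complex of quasi-coherent injectives on $Y$, each term written as a sum of skyscraper sheaves. Huang's construction \cite{Hu}, applied point by point, gives a graded $\cO_X$-module $f^\natural I$ and a graded map $\Tr\colon f_*f^\natural I\to I$, the sum of the local residues. We show that $f^\natural I$ always has a differential for which $f^\natural I$ is $f^!I$ and $\Tr$ is Grothendieck's trace. Nothing further is assumed about $Y$, $f$ or $I$.

The classical case is that of a residual complex \cite[Chapter VII]{RD}. Following earlier work of Lipman and Sastry \cite{LS}, Lipman, Nayak and Sastry \cite{LNS} constructed a pseudofunctor $f\mapsto f^\sharp$ on Cousin complexes. Their formal schemes are universally catenary, and their filtrations come from codimension functions. In that setting Sastry \cite{Sa} constructed a comparison map $f^\sharp F\to f^!F$ and proved that it identifies $f^\sharp F$ with the Cousin complex of $f^!F$. For pseudo-proper $f$ he proved that $\Tr$ is a map of complexes with a universal property. Nayak and Sastry \cite{NS} later showed, assuming a dualizing complex and a coherence condition on $F$, that the comparison map is dual to $\mathbf Lf^*\to f^*$. This suggests that $f^!$ should be the right derived functor of $f^\sharp$.

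We allow the same maps as \cite{Sa}, namely composites of open immersions and pseudo-proper maps. The base $Y$ is now any noetherian formal scheme. Here are the main results.

1) (Cousin complexes.) Let $\De\colon Y\to\mathbb Z$ be any function that increases strictly under specialization. The height is always such a function. For the corresponding Cousin complexes we construct $f^\sharp$ and prove the comparison theorem, the criteria for the comparison map to be an isomorphism, the trace theorem and the universal property (Theorems \ref{thm:compare} and \ref{thm:trace}). For pseudo-proper $f$, the differential of $f^\sharp F$ is the only one that is standard along the fibers and makes $\Tr$ a map of complexes.

2) (Complexes of injectives.) Let $f$ be pseudo-proper and $I$ any complex of injectives. Then $f^\natural I$ has a differential with these two properties. It is unique up to an automorphism that preserves $\Tr$ and is the identity along the fibers. The pair $(f^\natural I,\Tr)$ computes the right adjoint of $\R f_*$, even on unbounded derived categories (Theorem \ref{thm:inj}).

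3) (The limit of the method.) Cousin complexes and complexes of injectives both have sums of skyscraper sheaves as their terms. Such a differential exists for every complex of this kind and every pseudo-proper $f$ if and only if $\dim Y\le1$ (Theorem \ref{thm:dim1}).

4) (The derived functor.) The comparison map extends to a map $\Tot\circ\R f^\sharp\to f^!\circ\Tot$. It is an isomorphism for all $f$ if and only if top local cohomology on $Y$ is left exact up to uniform denominators (Theorem \ref{thm:derived}). This holds for every $\De$ when $Y$ is quasi-excellent, or merely CM-quasi-excellent, with no assumption on catenarity or dimension (Theorem \ref{thm:qe}). It fails for a two-dimensional scheme satisfying all the hypotheses of \cite{Sa} (Theorem \ref{thm:counter}).

The results of \cite{LNS} and \cite{Sa} over a base with one point are an input to our proofs; they are stated in Theorem \ref{thm:point}. Several other ideas are borrowed. Lemma \ref{lem:trunc} is a form of truncation for the Cohen--Macaulay $t$-structure \cite{Ks,YZ,AJS}, and is close to Suominen's theorem \cite{Su}. The differential in 2) is built by successive corrections, as in Wall \cite{Wa} and Toledo--Tong \cite{TT}. In 4) we use \v Cesnavi\v cius's $(S_2)$-ification \cite{Ce} and a construction of Hochster \cite{Ho}.

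For affine schemes, \cite{HNS} and \cite{HM} study when the heart of the Cohen--Macaulay $t$-structure is derived equivalent to the category of modules. That question differs from the one in 4): it requires $\De$ to be a codimension function, whereas 4) does not.

\subsection{Conventions}\label{ss:conv}

\begin{enumerate}
\item All formal schemes are noetherian. Heights and dimensions are those of the underlying space. We write $\A(Y)$ for the locally noetherian Grothendieck category of quasi-coherent torsion $\cO_Y$-modules. Its bounded below derived category is equivalent to $\D^+_{\mathrm{qct}}(Y)$ \cite[\S4]{Ye}, and both are denoted $\D^+(Y)$.

\item For $y\in Y$, $\bar y$ is the closure of $y$ and $A_y$ is the completed local ring. An $A_y$-module $M$ is \emph{zero-dimensional} if each element is killed by a power of the maximal ideal. Then $i_yM\in\A(Y)$ is the sheaf with sections $M$ on open sets containing $y$, and $0$ on the others. A nonzero map $i_yM\to i_{y'}M'$ forces $y'\in\bar y$. The functor $\Gamma_y$ takes the largest zero-dimensional submodule of the stalk at $y$, and $\Hr^j_y=\Hr^j\R\Gamma_y$.

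\item A \emph{punctual module} is an object $F$ with a chosen decomposition $F=\bigoplus_y i_yM_y$; necessarily $M_y=\Gamma_yF$. It is flasque and acyclic for every $\Gamma_y$. It is injective if and only if all $M_y$ are injective, and every injective of $\A(Y)$ has such a decomposition \cite[\S2.3]{LNS}. A \emph{punctual complex} is a complex of punctual modules. Maps and differentials need not respect the decompositions.

\item A \emph{weak codimension function} (the term is from \cite{GR}) is a map $\De\colon Y\to\mathbb Z$ with $\De(y')>\De(y)$ for $y'\in\bar y\setminus\{y\}$. It is bounded below. The category $\Coz_\De(Y)$ consists of the punctual complexes with $F^n=\bigoplus_{\De(y)=n}i_yF(y)$. It is abelian, and kernels and colimits are computed on the modules $F(y)$. The Cousin functor $E=E_\De\colon\D^+(Y)\to\Coz_\De(Y)$ is the row $E_1^{\bullet,0}$ of the spectral sequence of the filtration by supports $\{\De\ge n\}$. Thus $(EK)(y)=\Hr_y^{\De(y)}K$, and $EF=F$ for $F\in\Coz_\De(Y)$ \cite[Chapter IV]{RD}.

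\item The category $\bbG$ consists of composites of open immersions and pseudo-proper maps. On it we have the pseudofunctor $f^!\colon\D^+(Y)\to\D^+(X)$ of \cite{AJL,Na}; see \cite[\S3]{Sa}. For an open immersion it is $f^*$. For pseudo-proper $f$ it is right adjoint to $\R f_*$, with counit $\tau_f$. In the latter case $\mathrm R^jf_*=0$ on $\A(X)$ for $j$ larger than the fiber dimension. So for every $f\in\bbG$ there is a $c$ with $f^!\D^{\ge n}\subset\D^{\ge n-c}$ for all $n$.

\item For $f\colon X\to Y$ in $\bbG$ and $y=f(x)$, let $t(x)$ be the transcendence degree of $k(x)/k(y)$. We write $\varphi_{x\sharp}$ for Huang's functor from zero-dimensional $A_y$-modules to zero-dimensional $A_x$-modules \cite[Theorem 4.3.1]{LNS}. If $t(x)=0$, then $\varphi_{x\sharp}M$ is the module of continuous $A_y$-linear maps $A_x\to M$. The \emph{local residue} $\varphi_{x\sharp}M\to M$ is evaluation at $1$ \cite[\S2.2]{Sa}.

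\item For a complex $C^\bullet$ of complexes, $\Tot C=\bigoplus_nC^n[-n]$. Its differential on $C^n$ is $d_C+(-1)^n\partial$, where $\partial$ is the differential of $C^n$.
\end{enumerate}

\section{\bf Cousin truncation}

In this section we show that certain maps in the derived category are represented by unique maps of complexes. This is what makes catenarity unnecessary later.

\subsection{The truncation lemma}

Every $K\in\D^+(Y)$ has a minimal injective resolution $I$, in which the differential kills the socle of each $\Gamma_yI^n$. The first nonzero term of $\Gamma_yI$ therefore carries nonzero cohomology. In particular, a map in $\D^+(Y)$ is an isomorphism if it becomes one under every $\R\Gamma_y$.

Fix a weak codimension function $\De$. Write $K\in\D_\De^{\ge m}$ if $\Hr^j_yK=0$ for all $y$ and all $j<\De(y)+m$. For $K\in\D^{\ge0}_\De$, a \emph{Cousin truncation} of $K$ is a map $C\to K$ in $\D^+(Y)$, with $C\in\Coz_\De(Y)$, that induces isomorphisms on all $\Hr_y^{\De(y)}$. It induces $C\iso EK$, and its cone lies in $\D_\De^{\ge1}$.

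\begin{lem}\label{lem:trunc}
Every $K\in\D_\De^{\ge0}$ has a Cousin truncation. Let $C\to K$ be one, and let $G$ be a bounded below punctual complex with $\Gamma_yG^n=0$ for $n>\De(y)$. Then each map $G\to K$ in $\D^+(Y)$ comes from a unique map of complexes $G\to C$.
\end{lem}

\begin{proof}
Let $I$ be the minimal injective resolution of $K$. Then $\Gamma_yI^n=0$ for $n<\De(y)$. Write $\Gamma_{\ge n}$ for the subsheaf of sections supported in $\{\De\ge n\}$. We have $\Gamma_{\ge n}I^{n-1}=0$ and $\Gamma_{\ge n}I^n=\bigoplus_{\De(y)=n}i_y\Gamma_yI^n$. Put
\[
C^n=\{s\in\Gamma_{\ge n}I^n: ds\in\Gamma_{\ge n+1}I^{n+1}\}
=\bigoplus_{\De(y)=n}i_y\ker(\Gamma_yI^n\to\Gamma_yI^{n+1}).
\]
This is a subcomplex of $I$, and its inclusion is a Cousin truncation.

Since $G^n=\Gamma_{\ge n}G^n$, every map of complexes $G\to I$ lands in $C$, and every map $G^n\to I^{n-1}$ is zero. This proves the second assertion for this $C$. Any other Cousin truncation then maps to $C$, by a map that is an isomorphism at every point.
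\end{proof}

Thus Cousin truncations are unique up to unique isomorphism and functorial in $K$. The identity map of a Cousin complex is a Cousin truncation.

\section{\bf Fibers and residues}

Here we recall the theory over a base with one point and apply it to the fibers of a general map.

\subsection{A base with one point}

\begin{thm}[Lipman--Nayak--Sastry, Sastry]\label{thm:point}
Let $(A,\fm)$ be a complete noetherian local ring and $g\colon W\to\Spf(A,\fm)$ a map in $\bbG$. There is an additive functor $g^\sharp$ from zero-dimensional $A$-modules to $\Coz_{-t}(W)$ with $(g^\sharp M)(x)=\varphi_{x\sharp}M$. There is a natural map $\gamma_g(M)\colon g^\sharp M\to g^!M$ with the following properties.
\begin{itemize}
\item[(a)] It induces isomorphisms on all $\Hr_x^{-t(x)}$.
\item[(b)] If $M$ is injective, then $g^\sharp M$ consists of injectives and $\gamma_g(M)$ is an isomorphism.
\item[(c)] The map $\gamma_g(M)$ is an isomorphism for all $M$ if and only if $g$ is flat.
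\item[(d)] If $g$ is pseudo-proper, the sum of local residues $\Tr\colon g_*g^\sharp M\to M$ is a map of complexes, adjoint to $\gamma_g(M)$. A map $u\colon C\to g^\sharp M$ in $\Coz_{-t}(W)$ is determined by $\Tr\circ g_*u$.
\end{itemize}
\end{thm}

The functor is that of the Main Theorem of \cite{LNS}. In \cite{Sa}, (a) is 6.3.1, (b) is 6.3.3 and 6.3.4, (c) is 7.2.2, and (d) is 2.4.2, 4.1.4 and 8.1.10.

\subsection{Base change to a fiber}

Fix $f\colon X\to Y$ in $\bbG$. For $y\in Y$, base change along the flat map from the one-point formal scheme $\Spf A_y$ gives
\[
f_y\colon X_y\to\Spf A_y,\qquad v_y\colon X_y\to X.
\]
The map $v_y$ identifies the space of $X_y$ with $f^{-1}(y)$ and induces isomorphisms of completed local rings.

For $G\in\D^+(X)$ put $G_{(y)}=\R\varGamma'_{X_y}v_y^*G$, where $\varGamma'$ is the torsion functor of \cite{AJL}. On affine charts this is localization at the prime ideal of $y$, followed by derived torsion along that ideal. It takes $i_xN$ to $i_xN$ if $f(x)=y$, and to $0$ otherwise. So for a punctual complex $G$, the complex $G_{(y)}$ consists of the summands over $y$, with the induced differential. We use this description for unbounded punctual complexes as well.

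For $x$ over $y$ we have $\R\Gamma_xG=\R\Gamma_xG_{(y)}$. Hence the functors $(-)_{(y)}$ together detect isomorphisms in $\D^+(X)$. Flat base change (\cite[Theorem 7.4]{AJL}, extended to $\bbG$ by Nayak; see \cite[\S3.2]{Sa}) gives a natural isomorphism
\[
\beta\colon(f^!K)_{(y)}\iso f_y^!\R\Gamma_yK\qquad(K\in\D^+(Y)).
\]

\begin{lem}\label{lem:fiber}
Suppose $f$ is pseudo-proper. Let $G$ and $F$ be bounded below punctual complexes, $T\colon f_*G\to F$ a map of complexes, and $\gamma\colon G\to f^!F$ its adjoint. Then $\beta\circ\gamma_{(y)}$ is adjoint to
\[
\Gamma_yT\colon f_{y*}G_{(y)}=\Gamma_yf_*G\longrightarrow\Gamma_yF.
\]
\end{lem}

\begin{proof}
By \cite[Definition 7.3]{AJL}, $\beta$ is adjoint to $\R\Gamma_y(\tau_f)\circ\alpha$, where $\alpha\colon\R f_{y*}(-)_{(y)}\iso\R\Gamma_y\R f_*$ is the base change isomorphism for direct images. By naturality it suffices to see that $\alpha(G)$ is the displayed identification.

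Replace $G$ first by its subcomplex of summands over $\bar y$, and then by the quotient formed by the summands over $y$. Neither side changes. Now $v_y^*G=G_{(y)}$ is torsion and flasque. So $\alpha(G)$ is inverse to the underived base change map, which is the identity on each summand.
\end{proof}

\begin{prop}\label{prop:local}
Let $y=f(x)$, $K\in\D^+(Y)$ and $p\in\mathbb Z$.
\begin{itemize}
\item[(a)] If $\R\Gamma_yK\cong M[-p]$ for a module $M$, then $\Hr_x^{p-t(x)+j}(f^!K)\cong\mathrm R^j\varphi_{x\sharp}M$ for all $j$. In particular this group vanishes for $j<0$.
\item[(b)] If $\Hr_y^jK=0$ for $j<p$, then $\Hr_x^j(f^!K)=0$ for $j<p-t(x)$.
\end{itemize}
\end{prop}

\begin{proof}
Using $\beta$, we may replace $f$ by $f_y$, and we may take $p=0$. The functors $T^j(M)=\Hr_x^{j-t(x)}(f^!M)$ form a $\delta$-functor, and $T^j=0$ for $j\ll0$. By Theorem \ref{thm:point}, $T^0=\varphi_{x\sharp}$, and $T^j$ vanishes on injectives for $j\ne0$.

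Embed $M$ in an injective, with cokernel $M'$. For $j<0$, the module $T^j(M)$ is a quotient of $T^{j-1}(M')$, so $T^j=0$ by ascending induction. Thus $T^0$ is left exact and the $T^j$ are its derived functors. This is (a). Part (b) follows by truncating $K$, since $f^!\D^{\ge n}\subset\D^{\ge n-c}$.
\end{proof}

\subsection{Residue differentials}

Let $F$ be a punctual complex on $Y$. On $X_y$ we have the complex $L_yF=\Tot f_y^\sharp(\Gamma_yF)$. Let $f^\natural F$ be the graded module underlying $\bigoplus_yv_{y*}L_yF$, so that
\[
(f^\natural F)^m=\bigoplus_{x\in X}i_x\,\varphi_{x\sharp}\bigl(\Gamma_{f(x)}F^{m+t(x)}\bigr).
\]
Let $\Tr\colon f_*f^\natural F\to F$ be the graded map given by the local residues on the summands with $t(x)=0$, and by zero on the others.

\begin{defi}
A differential $d$ on $f^\natural F$ is \emph{standard on fibers} if $(f^\natural F,d)_{(y)}=L_yF$ as complexes for every $y$. For pseudo-proper $f$, it is a \emph{residue differential} if in addition $\Tr$ is a map of complexes.
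\end{defi}

This definition uses only local residues and the complexes of \cite{LNS} over one-point bases. It does not involve $f^!$.

\section{\bf Duality for arbitrary Cousin filtrations}

In this section $f\colon X\to Y$ is any map in $\bbG$ and $\De$ is any weak codimension function on $Y$. Put $\De'(x)=\De(f(x))-t(x)$.

\subsection{The comparison map}

\begin{lem}\label{lem:weak}
The function $\De'$ is a weak codimension function, and $f^!\D_\De^{\ge m}\subset\D_{\De'}^{\ge m}$.
\end{lem}

\begin{proof}
Let $x'\in\bar x\setminus\{x\}$, and let $y,y'$ be the images of $x,x'$. Apply the dimension inequality to the dominant finite type map of integral schemes $\bar x\to\bar y$. It gives
\[
1+t(x')-t(x)\le\dim\cO_{\bar y,y'}\le\De(y')-\De(y).
\]
So $\De'(x')>\De'(x)$. The second assertion is Proposition \ref{prop:local}(b).
\end{proof}

\begin{thm}\label{thm:compare}
There is a left exact functor $f^\sharp\colon\Coz_\De(Y)\to\Coz_{\De'}(X)$ and a natural map $\gamma_f(F)\colon f^\sharp F\to f^!F$ with the following properties.
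\begin{itemize}
\item[(a)] The complex $f^\sharp F$ is $f^\natural F$ with a differential that is standard on fibers.
\item[(b)] The map $\gamma_f(F)$ is a Cousin truncation, so $f^\sharp F\iso E_{\De'}(f^!F)$. For all $x$ and $j$,
\[
\Hr_x^{\De'(x)+j}(f^!F)\cong\mathrm R^j\varphi_{x\sharp}\bigl(F(f(x))\bigr).
\]
\item[(c)] There is a unique pseudofunctor structure on $f\mapsto f^\sharp$ for which the maps $\gamma_f$ are compatible with composition.
\item[(d)] The map $\gamma_f(F)$ is an isomorphism for all $F$ if and only if $f$ is flat.
\item[(e)] The map $\gamma_f(F)$ is an isomorphism for all $f$ if and only if $F$ consists of injectives.
\end{itemize}
\end{thm}

\begin{proof}
By Lemmas \ref{lem:weak} and \ref{lem:trunc}, $f^!F$ has a functorial Cousin truncation $\gamma\colon C\to f^!F$. Let $y\in Y$ and $p=\De(y)$. The two maps
\[
\beta\circ\gamma_{(y)}\colon C_{(y)}\to f_y^!F(y)[-p],\qquad
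\gamma_{f_y}(F(y))[-p]\colon L_yF\to f_y^!F(y)[-p]
\]
are Cousin truncations, the second by Theorem \ref{thm:point}(a). So there is a unique isomorphism $C_{(y)}\cong L_yF$ that identifies them. Together these isomorphisms identify the graded module $C$ with $f^\natural F$, naturally in $F$. Set $f^\sharp F=C$ and $\gamma_f(F)=\gamma$. With Proposition \ref{prop:local}(a) this proves (a), (b) and left exactness.

For (c), let $g\colon W\to X$ be a second map. The cone of $\gamma_f(F)$ lies in $\D_{\De'}^{\ge1}$. By Lemma \ref{lem:weak} applied to $g$, the composite
\[
g^\sharp f^\sharp F\to g^!f^\sharp F\to g^!f^!F\iso(fg)^!F
\]
is therefore a Cousin truncation. This gives a unique isomorphism $g^\sharp f^\sharp F\cong(fg)^\sharp F$ over $(fg)^!F$. The pseudofunctor axioms follow from this uniqueness.

By construction, $\gamma_f(F)$ is an isomorphism if and only if every $\gamma_{f_y}(F(y))$ is one. Every zero-dimensional $A_y$-module occurs as some $F(y)$. Also, $f$ is flat if and only if every $f_y$ is flat, since flatness can be tested on completed local rings. So Theorem \ref{thm:point}(b),(c) gives (d) and one direction of (e).

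For the other direction, let $f$ be the inclusion of the integral scheme $\bar y$. At its generic point $\varphi_{x\sharp}=\Hom_{A_y}(k(y),-)$. If $\gamma_f(F)$ is an isomorphism, (b) gives $\Ext^1_{A_y}(k(y),F(y))=0$. Hence the zero-dimensional module $F(y)$ is injective.
\end{proof}

Under the hypotheses of \cite{Sa}, Sastry's comparison map is also a Cousin truncation. So in that case $f^\sharp$ is canonically isomorphic to the functor of \cite{LNS}.

\subsection{The trace and its universal property}

\begin{thm}\label{thm:trace}
Suppose $f$ is pseudo-proper and $F\in\Coz_\De(Y)$.
\begin{itemize}
\item[(a)] The map $\Tr\colon f_*f^\sharp F\to F$ is a map of complexes, adjoint to $\gamma_f(F)$. These traces are compatible with composition of pseudo-proper maps.
\item[(b)] For $G\in\Coz_{\De'}(X)$, the assignment $u\mapsto\Tr\circ f_*u$ is a bijection from maps of complexes $G\to f^\sharp F$ to maps of complexes $f_*G\to F$.
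\item[(c)] The differential of $f^\sharp F$ is the only residue differential on $f^\natural F$.
\end{itemize}
\end{thm}

\begin{proof}
We have $f_*i_xN=i_{f(x)}N$ and $\De'(x)\le\De(f(x))$. So $f_*G$ satisfies the hypothesis of Lemma \ref{lem:trunc} for every $G\in\Coz_{\De'}(X)$. Writing $\Hom_{\mathbf C}$ for maps of complexes, we get bijections
\[
\Hom_{\mathbf C}(G,f^\sharp F)=\Hom_{\D}(G,f^!F)=\Hom_{\D}(f_*G,F)=\Hom_{\mathbf C}(f_*G,F).
\]
Let $T\colon f_*f^\sharp F\to F$ correspond to the identity.

Suppose $T$ has a nonzero component from the summand at $x$ to the summand at $y'$. Then $y'$ is a specialization of $f(x)$ and $\De(y')=\De(f(x))-t(x)$. This forces $y'=f(x)$. So $T$ is determined by the maps $\Gamma_yT$. By Lemma \ref{lem:fiber} and Theorem \ref{thm:point}(d), both $\Gamma_yT$ and $\Gamma_y\Tr$ are adjoint to $\gamma_{f_y}(F(y))[-\De(y)]$. They are therefore equal, by Lemma \ref{lem:trunc} on $\Spf A_y$.

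Thus $T=\Tr$, which proves (b) and the first part of (a). Compatibility with composition holds in the derived category by Theorem \ref{thm:compare}(c). It holds for maps of complexes by Lemma \ref{lem:trunc}.

Let $\tilde d$ be any residue differential. By (b) there is a map of complexes $u\colon(f^\natural F,\tilde d)\to f^\sharp F$ with $\Tr\circ f_*u=\Tr$. Each $u_{(y)}$ is an endomorphism of $L_yF$ that preserves $\Tr$, so it is the identity by Theorem \ref{thm:point}(d). A map of Cousin complexes is determined by its values at points. Hence $u=1$, which proves (c).
\end{proof}

\section{\bf The residue theorem for complexes of injectives}

We now drop the Cousin condition. In the first two subsections $f\colon X\to Y$ is pseudo-proper, with fibers of dimension at most $r$.

\subsection{Filtered differentials}

For an injective punctual module $J$ on $Y$ put $P(J)=\bigoplus_yv_{y*}f_y^\sharp(\Gamma_yJ)$. By Theorem \ref{thm:point}, this is a complex of injectives in degrees $-r,\dots,0$, and $\Tr\colon f_*P(J)\to J$ is a map of complexes.

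\begin{lem}\label{lem:module}
For every $f_*$-acyclic $G\in\A(X)$, the sequence
\[
0\to\Hom(G,P(J)^{-r})\to\dots\to\Hom(G,P(J)^0)\xrightarrow{\Tr\circ f_*}\Hom(f_*G,J)\to0
\]
is exact.
\end{lem}

\begin{proof}
By Lemma \ref{lem:fiber} and Theorem \ref{thm:point}(b),(d), the adjoint $P(J)\to f^!J$ of $\Tr$ is an isomorphism on every fiber. So it is an isomorphism. Hence $\Hr^j\Hom(G,P(J))=\Ext^j(f_*G,J)$, which vanishes for $j\ne0$.
\end{proof}

Let $I$ be a punctual complex of injectives, possibly unbounded. Put $P_n=P(I^n)[-n]$, with differential $d_0$. Then $f^\natural I=\bigoplus_nP_n$ as a graded module. Call a differential on $f^\natural I$ \emph{filtered} if it has the form $d_0+d_1+d_2+\cdots$, where $d_k$ maps $P_n$ to $P_{n+k}$. For degree reasons $d_k$ maps $P(I^n)^q$ to $P(I^{n+k})^{q+1-k}$, so $d_k=0$ for $k>r+1$.

\begin{lem}\label{lem:filtered}
Give $f^\natural I$ a filtered residue differential. For every complex $G$ of $f_*$-acyclic objects of $\A(X)$, the map
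\[
\Phi\colon\Hom^\bullet(G,f^\natural I)\to\Hom^\bullet(f_*G,I),\qquad u\mapsto\Tr\circ f_*u,
\]
is surjective and has acyclic kernel.
\end{lem}

\begin{proof}
Surjectivity follows from Lemma \ref{lem:module}. Give $\Hom(G^a,P_n)$ the weight $n-a$. In total degree $m$ only the weights $m,\dots,m+r$ occur. The differential does not lower the weight, and its weight-preserving part is composition with $d_0$. So $\ker\Phi$ has a filtration that is finite in each degree. Its graded pieces are products of the complexes
\[
\ker\bigl(\Hom(G^a,P(I^n))\to\Hom(f_*G^a,I^n)\bigr),
\]
suitably shifted. These are acyclic by Lemma \ref{lem:module}.
\end{proof}

\subsection{The residue theorem}

\begin{thm}\label{thm:inj}
Let $f\colon X\to Y$ be a pseudo-proper map of noetherian formal schemes. Let $I$ be any complex of injectives in $\A(Y)$, with any punctual decompositions of its terms.
\begin{itemize}
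\item[(a)] The graded module $f^\natural I$ has a residue differential.
\item[(b)] Any two residue differentials are conjugate by an automorphism $u$ of $f^\natural I$ such that $\Tr\circ f_*u=\Tr$ and $u_{(y)}=1$ for all $y$.
\item[(c)] For any residue differential, and any complex $G$ of $f_*$-acyclic objects, $\Tr$ induces a surjective quasi-isomorphism
\[
\Hom^\bullet(G,f^\natural I)\to\Hom^\bullet(f_*G,I).
\]
\item[(d)] If $I$ is bounded below, then $(f^\natural I,\Tr)\cong(f^!I,\tau_f)$. More generally, if $I$ is K-injective, then so is $f^\natural I$, and $(f^\natural I,\Tr)$ represents the functor $\Hom(\R f_*(-),I)$ on the unbounded derived category of $\A(X)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Apply Lemma \ref{lem:filtered} to the one-term complex $I^n[-n]$. It shows that
\[
\Phi\colon\Hom^\bullet(P_m,P_n)\to\Hom^\bullet(f_*P_m,I^n[-n])
\]
is surjective with acyclic kernel. In particular it is surjective on cocycles. The map $d_I\circ\Tr$ is a cocycle of degree one in $\Hom^\bullet(f_*P_n,I^{n+1}[-n-1])$. Lifting it gives $d_1\colon P_n\to P_{n+1}$ with
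\[
d_0d_1+d_1d_0=0,\qquad\Tr\circ f_*d_1=d_I\circ\Tr.
\]

Let $k\ge2$. Suppose that $d_1,\dots,d_{k-1}$ have been chosen so that $\sum_{i+j=l}d_id_j=0$ for $l<k$, and $\Phi(d_i)=0$ for $2\le i<k$. Put
\[
\omega=\sum_{0<i<k}d_id_{k-i}\colon P_n\to P_{n+k}.
\]
The operator $\delta=d_0+\dots+d_{k-1}$ commutes with $\delta^2$. The component $P_n\to P_{n+k}$ of this identity reads $d_0\omega=\omega d_0$, so $\omega$ is a cocycle. Moreover $\Phi(\omega)=d_I\circ\Phi(d_{k-1})$. This is $d_I^2\circ\Tr=0$ for $k=2$, and it is zero by hypothesis for $k>2$. Since $\ker\Phi$ is acyclic, there is a $d_k$ with $\Phi(d_k)=0$ and $d_0d_k+d_kd_0=-\omega$.

We obtain a filtered differential $d=\sum d_k$ for which $\Tr$ is a map of complexes. It remains to see that $d$ is standard on fibers. The map $(d_1)_{(y)}$ is a map of Cousin complexes $f_y^\sharp\Gamma_yI^n\to f_y^\sharp\Gamma_yI^{n+1}$. It has the same composite with $\Tr$ as $f_y^\sharp(\Gamma_yd_I)$, so the two are equal by Theorem \ref{thm:point}(d). For $k\ge2$, the components of $d_k$ go from points $x$ to points $x'$ with $t(x')>t(x)$. Within one fiber such an $x'$ is never a specialization of $x$, so $(d_k)_{(y)}=0$.

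(b) Let $d$ be as just constructed and let $\tilde d$ be any residue differential. By Lemma \ref{lem:filtered} there is a map of complexes $u\colon(f^\natural I,\tilde d)\to(f^\natural I,d)$ with $\Tr\circ f_*u=\Tr$.

Apply the same lemma to $f_y$ and $\Gamma_yI$. The cocycle $u_{(y)}-1$ lies in the acyclic kernel. So it is the boundary of a graded endomorphism $h_y$ of $L_yI$, of degree $-1$, with $\Tr\circ f_{y*}h_y=0$. Put $h=\bigoplus_yv_{y*}h_y$ and replace $u$ by $u-dh-h\tilde d$. The new $u$ still preserves $\Tr$, and $u_{(y)}=1$ for all $y$. In each degree $u$ is an isomorphism on every fiber, so it is an isomorphism.

(c) This follows from (b) and Lemma \ref{lem:filtered}.

(d) The terms of $f^\natural I$ are injective. If $I$ is bounded below, so is $f^\natural I$. Taking $\Hr^0$ in (c), for bounded below complexes of injectives $G$, gives the defining property of $(f^!I,\tau_f)$.

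Now let $I$ be K-injective and $G$ acyclic. Suppose first that the terms of $G$ are $f_*$-acyclic. Since $f_*$ has finite cohomological dimension, $f_*G$ is acyclic. By (c), so is $\Hom^\bullet(G,f^\natural I)$.

In general, embed $G$ in a contractible complex of injectives, and repeat with the cokernel. After $r$ steps we have a finite resolution of $G$ by acyclic complexes with $f_*$-acyclic terms. The functor $\Hom^\bullet(-,f^\natural I)$ is exact, so it takes $G$ to an acyclic complex. Thus $f^\natural I$ is K-injective. The last assertion follows from (c), applied to K-injective complexes $G$ with injective terms.
\end{proof}

Every object of the unbounded derived category of $\A(Y)$ has a K-injective resolution with injective terms. So (d) describes the right adjoint of $\R f_*$ on all objects.

\begin{rem}
By (c), every map of complexes $I\to I'$ lifts to a map $f^\natural I\to f^\natural I'$ commuting with $\Tr$, uniquely up to homotopy. The lifts cannot in general be chosen additively and functorially, even for one-term complexes. If they could, $d_0+d_1$ would be a residue differential for every $I$.

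To see that this fails, take $Y=\Spec k[a,b]_{(a,b)}$ and let $I$ be the minimal injective resolution of $\cO_Y$. Let $X=\mathbb P^1_Y$, with coordinate $w$. By Theorem \ref{thm:trace}(c), the only residue differential is that of the Cousin complex of $\Omega^1_{X/Y}[1]$. It has a nonzero component from the divisor $aw=b$, which dominates $Y$, to the generic point of the closed fiber. So $d_2\ne0$.
\end{rem}

\subsection{Other punctual complexes}

Theorems \ref{thm:trace} and \ref{thm:inj} suggest that residue differentials might always exist. They do not.

\begin{thm}\label{thm:dim1}
The following are equivalent.
\begin{itemize}
\item[(a)] For every pseudo-proper $f\colon X\to Y$ and every punctual complex $F$ on $Y$, the graded module $f^\natural F$ has a residue differential.
\item[(b)] $\dim Y\le1$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose $\dim Y\le1$. Write $F^n=F_0^n\oplus F_1^n$ according to the height of the points, and let $c\colon F_0^n\to F_1^{n+1}$ be the corresponding component of the differential. Let $C^n$ be the Cousin complex $(-1)^nc\colon F_0^n\to F_1^{n+1}$ for the height function. The remaining components of the differential make $C^\bullet$ a complex of Cousin complexes, with $\Tot C=F$. By Theorem \ref{thm:trace}, the differential of $\Tot f^\sharp C$ is a residue differential.

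Suppose $\dim Y\ge2$. Choose $z$ and $y\in\bar z$ such that the local domain $(R,\fm)=\cO_{\bar z,y}$ has dimension two. Let $K$ be its fraction field and $a,b$ a system of parameters. Put $S=R[w]_{\fm R[w]}$. Parameters are analytically independent, so $w\mapsto b/a$ defines a homomorphism $S\to K$. Its image $V$ is a local domain whose maximal ideal is the radical of $aV$. Thus $K=V[1/a]$, and $M=K/V$ is a nonzero zero-dimensional $R$-module.

Consider the punctual complex
\[
F=(i_zK\to i_yM)\quad\text{in degrees $0$ and $1$,}
\]
and let $f\colon\mathbb P^1_Y\to Y$ be the projection, with coordinate $w$. Suppose $f^\natural F$ has a residue differential. By Lemma \ref{lem:fiber} and Theorem \ref{thm:point}(c),(d), the adjoint of $\Tr$ is an isomorphism $f^\natural F\cong f^!F$. Also $f^!F\cong f^*F\otimes\omega_f[1]$ \cite[Theorem 5.1.2]{Sa}. Since $\Hr^1(F)_y=0$, the sheaf $\Hr^0(f^\natural F)$ vanishes at the generic point $\xi$ of $f^{-1}(y)$.

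The stalk of $f^\natural F$ at $\xi$ is $K(w)$ in degree $-1$ and zero in degree $1$. In degree $0$ it has the summand $\varphi_{\xi\sharp}M\cong M\otimes_RS$ \cite[Theorem 4.3.1]{LNS}. Hence $M\otimes_RS$ is a quotient of the $S$-module $K(w)$, and so it is divisible by $aw-b$. This element maps to zero in $V$, so $M\otimes_RV=0$. But multiplication maps $M\otimes_RV$ onto $M\ne0$, a contradiction.
\end{proof}

\section{\bf The derived functor of $f^\sharp$}

Theorem \ref{thm:compare}(b) says that, point by point, $f^!$ is the derived functor of $f^\sharp$. In this section we determine when this is true globally. Fix a weak codimension function $\De$ on $Y$.

\subsection{The derived comparison map}

The category $\Coz_\De(Y)$ has exact filtered colimits. An element of $F(y)$ generates a Cousin subcomplex of $F$ under the components of the differential. The cardinality of this subcomplex is bounded in terms of $Y$ alone. So there is a set of generators, and $\Coz_\De(Y)$ is a Grothendieck category. We therefore have functors
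\[
\R f^\sharp\colon\D^+(\Coz_\De(Y))\to\D^+(\Coz_{\De'}(X)),\qquad
\Tot\colon\D^+(\Coz_\De(Y))\to\D^+(Y).
\]

Let $C$ be a bounded below complex in $\Coz_\De(Y)$. We define a map $\Tot f^\sharp C\to f^!\Tot C$. If $f$ is pseudo-proper, it is adjoint to the termwise trace. If $f$ is an open immersion, it comes from the isomorphism $\gamma_f\colon f^\sharp\cong f^*$. For general $f\in\bbG$ we fix a factorization and compose these maps.

This is a morphism of triangulated functors on the homotopy category. On a single Cousin complex it is $\gamma_f$, by Theorem \ref{thm:compare}(c). Applied to injective resolutions in $\Coz_\De(Y)$, it gives
\[
\boldsymbol\gamma_f\colon\Tot\circ\R f^\sharp\longrightarrow f^!\circ\Tot.
\]

\subsection{The criterion}

\begin{defi}
The pair $(Y,\De)$ satisfies (U) if the following holds. Let $z\in Y$, let $U$ be an affine open neighborhood of $z$, and let $M'\subset M$ be coherent torsion $\cO_Y$-modules supported in $\bar z$. Then there is an $s\in\Gamma(U,\cO_Y)$, invertible at $z$, such that
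\[
s\cdot\ker\bigl(\Hr_y^{\De(y)-\De(z)}M'\to\Hr_y^{\De(y)-\De(z)}M\bigr)=0
\qquad\text{for all }y\in U\cap\bar z.
\]
\end{defi}

Fix $z$ and put $p=\De(z)$. For a coherent torsion module $M$ supported in $\bar z$, put $\cE M=E_\De(M[-p])$. Then $(\cE M)(y)=\Hr_y^{\De(y)-p}M$ and $(\cE M)(z)=M_z$. Write $\kappa(M',M)=\ker(\cE M'\to\cE M)$. Its values at points are the kernels in (U).

\begin{lem}\label{lem:gen}
A map $u\colon\cE M\to G$ in $\Coz_\De(Y)$ is determined by $u(z)$.
\end{lem}

\begin{proof}
Let $y\in\bar z$ with $n=\De(y)>p$. Consider the stalk at $y$ of the spectral sequence that defines $\cE M$:
\[
E_1^{a,b}=\bigoplus_{\De(y')=a,\ y\in\overline{y'}}\Hr_{y'}^{a+b-p}M\ \Longrightarrow\ \Hr^{a+b}(M_y[-p]).
\]
The terms with $a>n$ vanish. So do those with $b>0$, because $\dim M_{y'}\le\De(y')-p$. Hence $E_2^{n,0}=E_\infty^{n,0}=0$. In other words, $(\cE M)^{n-1}_y\to(\cE M)(y)$ is surjective. The lemma follows by induction on $n$.
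\end{proof}

\begin{thm}\label{thm:derived}
The following are equivalent.
\begin{itemize}
\item[(a)] The map $\boldsymbol\gamma_f$ is an isomorphism for every $f\in\bbG$ with target $Y$.
\item[(b)] Every injective object of $\Coz_\De(Y)$ is a complex of injectives of $\A(Y)$.
\item[(c)] The pair $(Y,\De)$ satisfies \textup{(U)}.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Leftrightarrow$(b). On an injective object $J$, the map $\boldsymbol\gamma_f$ is $\gamma_f(J)$. So (a) implies (b) by Theorem \ref{thm:compare}(e). Conversely, assume (b). By the same theorem and induction on the length, $\boldsymbol\gamma_f$ is an isomorphism on bounded complexes of injective objects. Both functors take complexes of injective objects in degrees $\ge n$ into $\D^{\ge n-c}$, for a fixed $c$. Brutal truncation now gives (a).

(c)$\Rightarrow$(b). Let $J$ be an injective object and $z\in Y$. It suffices to extend any map $\phi\colon N'\to J(z)$ along any inclusion $N'\subset N$ of $A_z$-modules of finite length. Choose a coherent $M\subset i_zN$ with $M_z=N$. Let $M'$ be the kernel of the composite
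\[
M\cap i_zN'\xrightarrow{\ \phi\ }i_zJ(z)\xrightarrow{\ d\ }J^{p+1}.
\]
Since $J^{p+1}_z=0$, we have $M'_z=N'$. The map of complexes $M'[-p]\to J$ gives $\psi\colon\cE M'\to J$ with $\psi(z)=\phi$.

Cover $\bar z$ by finitely many affine neighborhoods $U_i$ of $z$, and choose $s_i$ on $U_i$ as in (U). The module $M$ lives on an ordinary closed subscheme $Z$ with support $\bar z$. Extend each ideal $s_i\cO_{Z\cap U_i}$ to a coherent ideal on $Z$, and let $\mathcal I$ be the intersection of these extensions. Put $M_1=\mathcal IM$ and $M_1'=\mathcal IM'$. Their stalks at $z$ are $N$ and $N'$.

Multiplication by $s_i$ is injective on $M|_{U_i}$. So on $U_i$ the inclusion of pairs $(M_1',M_1)\to(M',M)$ is $s_i$ times another map of pairs. Hence $\kappa(M_1',M_1)\to\kappa(M',M)$ is zero. The composite $\cE M_1'\to\cE M'\xrightarrow{\psi}J$ therefore factors through the image of $\cE M_1'$ in $\cE M_1$. As $J$ is injective, it extends to $\cE M_1$. The value of this extension at $z$ extends $\phi$ to $N$.

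(b)$\Rightarrow$(c). Given $M'\subset M$, choose a monomorphism $\psi\colon\cE M'\to J$ into an injective object. By (b), $\psi(z)$ extends to a map $M_z\to J(z)$. Let $M_1$ be the kernel of $M\to i_zJ(z)\to J^{p+1}$, and put $M_1'=M_1\cap M'$. Then $(M_1)_z=M_z$, and we have a map $\cE M_1\to J$.

The two composites
\[
\cE M_1'\to\cE M_1\to J,\qquad\cE M_1'\to\cE M'\xrightarrow{\psi}J
\]
agree at $z$, so they agree by Lemma \ref{lem:gen}. Since $\psi$ is a monomorphism, $\kappa(M_1',M_1)\to\kappa(M',M)$ is zero. On $U$ choose $s$, invertible at $z$, with $sM\subset M_1$. Multiplication by $s$ on the pair $(M',M)$ factors through $(M_1',M_1)$. So it kills $\kappa(M',M)$ on $U$.
\end{proof}

\subsection{Quasi-excellent formal schemes}

A noetherian scheme is \emph{CM-quasi-excellent} if the formal fibers of its local rings are Cohen--Macaulay and each integral closed subscheme has a nonempty Cohen--Macaulay open subscheme \cite[Definition 1.2]{Ce}. Quasi-excellent schemes have this property, as do all noetherian schemes of dimension at most one. We apply these terms to a formal scheme when they hold for its reduced underlying scheme.

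The next lemma belongs to the theory of uniform annihilators of local cohomology \cite{Zh,Kw,DJ}, and we do not claim it as new. We include a proof to cover infinite Krull dimension. It follows the noetherian induction used to construct perverse coherent $t$-structures \cite{AB}.

\begin{lem}\label{lem:ann}
Let $R$ be a universally catenary CM-quasi-excellent domain. There is a nonzero $s\in R$ that kills $\Hr^j_{\fp R_\fp}(R_\fp)$ for all primes $\fp$ and all $j<\hgt\fp$.
\end{lem}

\begin{proof}
Let $K$ be the fraction field. Consider bounded complexes $N$ with finitely generated cohomology and $N\otimes K\cong K$. Call $\fp$ \emph{bad} for $N$ if $\depth N_\fp<\hgt\fp$, where depth is the lowest degree of nonzero local cohomology. It suffices to find an $N$ with no bad primes. Indeed, clearing denominators then gives maps $R\to N\to R$ whose composite is the required $s$.

Choose $N$ so that the closure $W$ of its set of bad primes is minimal. Suppose $W\ne\emptyset$. Let $\fp$ be a generic point of $W$, of height $e$, and let $\widehat R$ be the completion of $R_\fp$. It is equidimensional by Ratliff's theorem. No prime properly contained in $\fp$ is bad, and the formal fibers are Cohen--Macaulay. So for every nonmaximal prime $\fq$ of $\widehat R$,
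\[
\depth(N\otimes\widehat R)_\fq+\dim\widehat R/\fq\ge\hgt\fq+\dim\widehat R/\fq=e.
\]
By local duality, $\Hr^j_{\fp R_\fp}(N_\fp)$ has finite length for $j<e$.

Suppose $j=\depth N_\fp<e$. Up to a unit, the map $\Hr^j_{\fp R_\fp}(N_\fp)[-j]\to N_\fp$ is the localization of a map $Q[-j]\to N$, with $Q$ finitely generated and supported in $V(\fp)$. The cone agrees with $N$ outside $V(\fp)$ and has larger depth at $\fp$. Repeating this, we may assume that $\depth N_\fp\ge e$, with all bad primes still in $W$.

Let $C$ be the cohomological Koszul complex of $N$ on generators of $\fp$. Then $\depth C_\fq=\depth N_\fq$ for all $\fq\supset\fp$. The finitely many nonzero cohomology modules of $C$ are finitely generated $R/\fp$-modules, and those in degrees below $e$ vanish at $\fp$. On a dense open subset of $V(\fp)$ they are all free and $R/\fp$ is Cohen--Macaulay. For $\fq$ in this subset,
\[
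\depth N_\fq\ge e+\hgt(\fq/\fp)=\hgt\fq.
\]
So $\fp$ is no longer in the closure of the bad primes. This contradicts the minimality of $W$.
\end{proof}

\begin{thm}\label{thm:qe}
Let $Y$ be a CM-quasi-excellent noetherian formal scheme. For every weak codimension function $\De$ and every $f\colon X\to Y$ in $\bbG$,
\[
\boldsymbol\gamma_f\colon\Tot\circ\R f^\sharp\iso f^!\circ\Tot.
\]
\end{thm}

\begin{proof}
We verify (U). On $U$, the modules in question are finitely generated over $B=\Gamma(U,\cO_Y)/\fp^n$, where $\fp$ is the prime of $z$ and $n$ is large. Put $R=B/\fp B$. If $s_1$ works for $M'\subset M''$ and $s_2$ works for $M''\subset M$, then $s_1s_2$ works for $M'\subset M$. So we may assume that $M/M'\cong R/\fq$ for a prime $\fq$ of $R$.

For $y\in U\cap\bar z$ put $e=\De(y)-\De(z)\ge\dim R_y$. The kernel in (U) is the image of the connecting map
\[
\delta\colon\Hr_y^{e-1}(R/\fq)\to\Hr_y^e(M').
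\]
If $\fq\ne0$, any nonzero element of $\fq$ lifts to a suitable $s$. So assume $\fq=0$.

By \cite[Corollary 2.14 and Remark 1.5]{Ce}, there is a finite birational extension $R\subset R'$ with $R'$ a universally catenary CM-quasi-excellent domain. Choose a nonzero $c\in R$ with $cR'\subset R$. Let $s$ be given by Lemma \ref{lem:ann} for $R'$. After multiplying by $c$, we may assume $s\in R$. Composing $\delta$ with the map induced by $c\colon R'\to R$ gives
\[
\delta'\colon\Hr_y^{e-1}(R')=\bigoplus_{y'\mapsto y}\Hr_{y'}^{e-1}(R')\longrightarrow\Hr_y^e(M').
\]
The image of $\delta'$ contains $c$ times the image of $\delta$. So it suffices to show that $s\delta'=0$. Every $y'$ has height at most $e$. The summands with $\hgt y'=e$ are killed by $s$, and those with $\hgt y'<e-1$ are zero.

Suppose $\hgt y'=e-1$. We show that $\delta'$ vanishes on this summand. Let $\widehat B$ be the completion of $B_y$. Let $D_1$ and $D_2$ be the Matlis duals of $\Hr_y^e(M')$ and $\Hr_{y'}^{e-1}(R')$; they are finitely generated $\widehat B$-modules. The dual of the top local cohomology of a finitely generated module has, as associated primes, the primes of maximal dimension in the support of that module. So $D_1$ is supported on the $e$-dimensional components of $\Spec\widehat B$. Likewise, the associated primes of $D_2$ are the $(e-1)$-dimensional primes in the support of $\widehat{R'_{y'}}$.

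Now $c$ is a nonzerodivisor on $\widehat{R'_{y'}}$, and $\widehat{R'_{y'}}[1/c]$ is a direct factor of $\widehat{R_y}[1/c]$. Hence the associated primes of $D_2$ are minimal primes of $\widehat B$. Having dimension $e-1$, they lie on no $e$-dimensional component. Thus $\Hom(D_1,D_2)=0$, as required.
\end{proof}

\subsection{A counterexample}

We use the following case of \cite[Proposition 1]{Ho}. Let $B_1,B_2,\dots$ be finitely generated domains over $\mathbb C$, with nonzero maximal ideals $\fm_n\subset B_n$. Localize $\bigotimes_{\mathbb C}B_n$ at the complement of the union of the extensions of the $\fm_n$. The result is a noetherian domain whose maximal ideals are these extensions. Each nonzero element lies in only finitely many of them. The local ring at the $n$th one is a localization of $B_n\otimes_{\mathbb C}k_n$ for a field $k_n$.

\begin{thm}\label{thm:counter}
There is an irreducible noetherian affine scheme $Y$ of dimension two, with excellent local rings, such that $\boldsymbol\gamma_f$ is not an isomorphism for $\De=\hgt$ and some closed immersion $f$. In particular $Y$ is universally catenary and $\De$ is a codimension function.
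\end{thm}

\begin{proof}
Let $Q$ be a complex abelian surface and $\mathcal L$ a very ample line bundle on it. Put $T=\bigoplus_{n\ge0}\Hr^0(Q,\mathcal L^n)$, with irrelevant ideal $\fm$. Choose $a\in T_1$ defining a smooth connected curve. Then $T/aT$ is a two-dimensional domain. The module
\[
\Hr^2_\fm(T)=\bigoplus_{n\in\mathbb Z}\Hr^1(Q,\mathcal L^n)=\Hr^1(Q,\cO_Q)
\]
is nonzero and lies in degree zero. So it is killed by $a$, and it injects into $\Hr^2_\fm(T/aT)$.

Put $B=T/a^2T$. The inclusion $T/aT\cong aB\subset B$ is induced by multiplication by $a$ on $T$. It therefore kills the image of $\Hr^2_\fm(T)$. Thus $\Hr^2_\fm(aB)\to\Hr^2_\fm(B)$ is not injective.

The ring $B$ is flat over $\Lambda=\mathbb C[\epsilon]/(\epsilon^2)$ via $\epsilon\mapsto a$. Form the tensor product over $\Lambda$ of countably many copies $(B_n,\fm_n)$ of $(B,\fm)$. Let $A$ be its localization at the complement of the union of the extensions of the $\fm_n$. Then $A/\epsilon A$ is Hochster's ring for copies of $T/aT$. Since $\epsilon^2=0$, the ring $A$ is noetherian, $Y=\Spec A$ is irreducible, and its local rings are excellent.

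Let $y_n$ be the closed point $\fm_nA$. The map $B_\fm\to\cO_{Y,y_n}$ from the $n$th factor is flat and local, and its closed fiber is a field. So $y_n$ has height two. By faithful flatness,
\[
\ker\bigl(\Hr^2_{y_n}(\epsilon A)\to\Hr^2_{y_n}(A)\bigr)\ne0\qquad\text{for every }n.
\]
An element of $A$ that is invertible at the generic point is a unit at all but finitely many $y_n$. It cannot kill all these kernels, so (U) fails.

By Theorem \ref{thm:derived}, there is an injective object $J$ of $\Coz_\De(Y)$ with some $J(y)$ not injective. By the proof of Theorem \ref{thm:compare}(e), $\boldsymbol\gamma_f(J)$ is not an isomorphism for the closed immersion $f\colon\bar y\to Y$.
\end{proof}

By Theorem \ref{thm:qe}, there is no such example in smaller dimension.

\end{document}
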